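\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{q1}{Question I}
\newtheorem*{q2}{Question II}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\lambda}

\begin{document}
\title{Adams filtrations and selfcoincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For maps from $S^m$ to a spherical space form $S^n/G$, the minimum number of coincidence components can exceed the Nielsen number. We determine all dimensions with $m\leqslant 2n+11$ in which this happens, except for $(m,n)=(254,128)$, which is the strong Kervaire invariant problem in the 126-stem. This decides the cases which Koschorke and Randall left conditional for $2n-1\leqslant m\leqslant 2n+5$ and adds six further dimension ranges. When $m=2n+5$ an analogue of the Kervaire invariant appears as the extra obstruction. It is nontrivial for all $n=2^i-4$, $i\geqslant5$. We also show that for each fixed $n\equiv2\ (4)$, $n\geqslant 6$, the two numbers differ for infinitely many $m$.
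\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let a nontrivial finite group $G$ act freely and smoothly on $S^n$, and consider maps $f_1,f_2:S^m\to S^n/G$. The minimum number $MCC(f_1,f_2)$ is the least number of path components of the coincidence set $\{x\mid f_1'(x)=f_2'(x)\}$, taken over all $f_1'\sim f_1$, $f_2'\sim f_2$. The pair is \emph{loose} if this number is zero. Koschorke's Nielsen number $N^\#(f_1,f_2)$ is a lower bound for it (\textit{cf.} [Ko1]).

\begin{q1}
For which $(m,n)$ is $MCC(f_1,f_2)=N^\#(f_1,f_2)$ for all $f_1,f_2$?
\end{q1}

Let $\partial:\pi_m(S^n)\to\pi_{m-1}(S^{n-1})$ be the boundary homomorphism of the unit tangent bundle $V_{n+1,2}\to S^n$, and let $E:\pi_{m-1}(S^{n-1})\to\pi_m(S^n)$ be the suspension.

\begin{defn}[{[Ko1], [KR]}]
The \textbf{Wecken condition} $WeC(m,n)$ is the requirement $\im\partial\cap\ker E=0$. The \textbf{degree of nonstability} is $q=m-2n+3$.
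\end{defn}

By [KR], 1.5 and 1.9, the two numbers can differ only if $f_1\sim f_2=:f$. In that case both are $0$ or $1$, and for a lifting $\tilde f:S^m\to S^n$ of $f$ we have
\begin{equation}\label{dict}
MCC(f,f)=0\iff\partial[\tilde f]=0,\qquad N^\#(f,f)=0\iff E\partial[\tilde f]=0 .
\end{equation}
So Question I asks when $WeC(m,n)$ holds. It always holds for odd $n$, for $n=2,4,8$, and for $q\leqslant0$.

Gon\c{c}alves and Randall [GR1] discovered that $WeC(2n-2,n)$ is governed by the strong Kervaire invariant problem. Using [HHR], Koschorke and Randall [KR] settled the case $q=1$ for $n\neq128$, as well as the cases $q=2,3,5,6$. For $q=7$ they obtained a criterion in terms of the divisibility of a Whitehead product by $2$. For $q=4,8$ they obtained sufficient conditions of the same kind. Such divisibility problems are posed as Question C in [Ko2]. Our main result decides all these cases and continues to $q=14$.

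\begin{thm}\label{main}
Let $n\geqslant2$ be even, $q\leqslant14$ and $(m,n)\neq(254,128)$. Then $WeC(m,n)$ fails precisely in the following cases.
\begin{center}\upshape
\begin{tabular}{|c|c|l|}\hline
$q$&$m$&$WeC(m,n)$ fails if and only if\\\hline
$1$&$2n-2$&$n=16,32$ or $64$\\
$2$&$2n-1$&$n\equiv2\ (4)$, $n\geqslant6$\\
$3$&$2n$&$n\equiv2\ (4)$, $n\geqslant10$\\
$4,5,6$&$2n+1,\ 2n+2,\ 2n+3$&never\\
$7$&$2n+4$&$n=10$\\
$8$&$2n+5$&$n=2^i-4$, $i\geqslant5$\\
$9$&$2n+6$&$n\equiv2\ (4)$, $n\geqslant6$\\
$10$&$2n+7$&$n\equiv2\ (8)$ and $n+6$ is not a power of $2$,\\
&&or $n\equiv54\ (64)$ and $n\geqslant118$\\
$11$&$2n+8$&$n\equiv2\ (4)$, $n\geqslant10$\\
$12$&$2n+9$&$n\equiv116\ (128)$, $n\geqslant244$\\
$13$&$2n+10$&never\\
$14$&$2n+11$&$n=6$\\\hline
\end{tabular}
\end{center}
\end{thm}

The entries for $q=1,2,3,5,6$ are those of [KR]. The entries for $10\leqslant q\leqslant12$ use the calculations of Whitehead products by Golasi\'nski and Mukai [GM]. These leave two spheres undecided, $S^{53}$ and $S^{115}$. The first is treated in Lemma \ref{53} below. The second is settled by the theorem of Lin, Wang and Xu [LWX] that the 126-stem contains an element of Kervaire invariant one. The paper [GR2] also studies selfcoincidences of maps between spheres. We have not had access to its text and cannot exclude an overlap with some of our examples.

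The family at $q=8$ comes from an invariant which we now describe. Write $\Ext^s$ for the $s$-line of the mod 2 Adams spectral sequence of the sphere, and let $M=S^0\cup_2e^1$ be the Moore spectrum.

\begin{defn}\label{kappa}
Let $i\geqslant5$ and $x\in\pi^s_{2^i+1}$ with $2x=0$. Choose $\bar x\in\pi_{2^i+2}(M)$ projecting to $x$ on the top cell. Put $\kappa(x)=1\in\Z_2$ if $\bar x$ has Adams filtration $2$, and $\kappa(x)=0$ otherwise.
\end{defn}

We will see that $\kappa$ is a well-defined homomorphism. It records whether $\bar x$ is detected by $h_2h_i$ on the bottom cell. With $h_i$ in place of $h_2h_i$, the same recipe gives the Kervaire invariant of an element of order two in $\pi^s_{2^i-2}$. Unlike the Kervaire invariant, $\kappa$ is nontrivial for infinitely many $i$.

\begin{thm}[$q=8$]\label{q8}
Let $n=2^i-4$, $i\geqslant5$. Let $\tilde f$ be a lifting of $f:S^{2n+5}\to S^n/\Z_2$, and put $x=E^\infty[\tilde f]$. Then $N^\#(f,f)=0$ if and only if $2x=0$. The pair $(f,f)$ is loose if and only if $2x=0$ and $\kappa(x)=0$. For every $i\geqslant 5$ there is a map $f$ with $2x=0$ and $\kappa(x)=1$.
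\end{thm}

For fixed $n$ the results so far concern only finitely many $m$.

\begin{q2}
For which $n$ does $WeC(m,n)$ hold for all $m$, or at least for all large $m$?
\end{q2}

\begin{thm}\label{periodic}
Let $n\equiv2\ (4)$, $n\geqslant6$, and $t\geqslant1$. If $t$ is odd or $4t\leqslant n-2$, then $WeC(2n-2+8t,n)$ fails.
\end{thm}

\begin{cor}
If $n\equiv2\ (4)$, $n\geqslant6$, then for infinitely many $m$ there is a map $f:S^m\to\mathbb{RP}^n$ with $MCC(f,f)=1$ and $N^\#(f,f)=0$.
\end{cor}

Two problems remain open. The condition $WeC(254,128)$ fails if and only if the 126-stem contains a Kervaire invariant one element \emph{of order two}. This is not decided by [LWX], and we do not decide it. Also, for $n\equiv0\ (4)$, $n\geqslant12$, we do not know whether the Wecken condition always fails for some $m$.

Section 3 deals with $q=4$, $q=7$ and the generic case of $q=8$. Theorem \ref{q8} is proved in Section 4. Theorem \ref{periodic} and the cases $9\leqslant q\leqslant14$ are proved in Section 5.

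\section{Whitehead products and suspensions}

From now on $n$ is even and $k=n-1\geqslant5$. Since $k$ is odd, $\ker E$ has no odd torsion, so \emph{we localize everything at $2$}. We use Toda's notation [T] and put $w_j=[\iota_j,\iota_j]$. The following formulas are standard (\textit{cf.} [KR], 2.2 and 5.3, for the second and third):
\begin{equation}\label{bd}
\begin{gathered}
\partial(a\circ Eb)=\partial(a)\circ b,\qquad \partial E(u)=2u+w_k\circ h_0(u),\\
\partial(w_n)=w_k\circ\eta,\qquad E^\infty\partial=\pm2E^\infty .
\end{gathered}
\end{equation}
In the second formula $h_0$ is the Hopf--Hilton invariant. Stably it agrees up to sign with the James invariant $H$ ([BS], 4.18).

In the EHP-sequence
$$\pi_{m+1}(S^{2j+1})\xrightarrow{P}\pi_{m-1}(S^j)\xrightarrow{E}\pi_m(S^{j+1})\xrightarrow{H}\pi_m(S^{2j+1})\xrightarrow{P}\cdots$$
we have $P(E^2\gamma)=\pm w_j\circ\gamma$. When the groups on $S^{2j+1}$ are stable we regard $\gamma$ as a stable class and write $w_j\gamma$. In particular
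\begin{equation}\label{ker}
\ker E=w_k\,\pi^s_{q-1}\qquad\text{if $q\leqslant10$, or if $q\leqslant14$ and $k\geqslant7$.}
\end{equation}
The element $w_j$ has infinite order for even $j$, with $H(w_j)=\pm2$. For odd $j$ we have $2w_j=0$. We need the following further facts, listed in [KR], 3.3--3.7. Here $j\geqslant5$.
\begin{itemize}
\item[(W1)] $w_j\eta=0$ iff $j\equiv3\ (4)$ or $j=6$. Also $w_j\eta^2=0$ iff $j\equiv2,3\ (4)$ or $j=5$.
\item[(W2)] For odd $j$: $w_j\nu=0$ iff $j\equiv7\ (8)$ or $j=2^i-3$.
\item[(W3)] $w_j\nu^2=0$ iff $j\equiv4,5,7\ (8)$ or $j=2^i-5$.
\item[(W4)] For odd $j\geqslant7$: $w_j\sigma=0$ iff $j=7,11$ or $j\equiv15\ (16)$. For even $j\geqslant10$, $w_j\sigma$ has order $16$.
\end{itemize}

Recall that $\pi_8^s=\{\bar\nu,\varepsilon\}$, $\pi_9^s=\{\nu^3,\eta\varepsilon,\mu\}$ and $\pi_{10}^s=\{\eta\mu\}$ are elementary abelian with the indicated bases. Moreover $\pi^s_{11}=\Z_8\zeta$ and $\pi^s_{12}=\pi_{13}^s=0$. Multiplication by $\eta$ is injective on $\pi_8^s$, and its kernel on $\pi^s_9$ is $\eta\pi_8^s=\{\nu^3,\eta\varepsilon\}$. The next proposition is part of the determination of the Gottlieb groups of spheres in [GM].

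\begin{prop}[Golasi\'nski--Mukai]\label{GM}
Let $k\geqslant5$ be odd.
\begin{itemize}
\item[(a)] If $k\equiv3\ (4)$, then $w_k\pi^s_j=0$ for $j=8,9,10$.
\item[(b)] If $k\equiv1\ (4)$, $k\neq53$, then $w_k\eta\pi_8^s\neq0$ precisely when either $k\equiv1\ (8)$ and $k+7$ is not a power of $2$, or $k\equiv53\ (64)$.
\item[(c)] If $k\equiv1\ (4)$, $k\geqslant9$, then $w_k\eta\mu\neq0$.
\item[(d)] If $k\neq115$, then $w_k\zeta\neq0$ precisely when $k\equiv115\ (128)$.
\end{itemize}
Moreover $w_{54}\gamma\neq0$ for every nonzero $\gamma\in\pi_8^s$.
\end{prop}

Put $P_a^b=\mathbb{RP}^b/\mathbb{RP}^{a-1}$ and $P_a=P_a^\infty$. For $l\leqslant2j-3$ and $1\leqslant r\leqslant\infty$ there is James's exact sequence
\begin{equation}\label{james}
\pi^s_l(P_j^{j+r-1})\xrightarrow{\delta}\pi_{j+l-1}(S^j)\xrightarrow{E^r}\pi_{j+r+l-1}(S^{j+r})\to\pi^s_{l-1}(P_j^{j+r-1}).
\end{equation}
It is natural in $r$, and $\delta$ sends a class $\gamma$ on the bottom cell to $\pm w_j\gamma$.

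\section{Adams filtrations}

The use of higher order operations to detect Whitehead products goes back to Brown and Peterson [BP] and Mahowald [M1]. We apply it in the Stiefel manifold $V=V_{n+1,2}$, and in the sphere $S^k$ modulo multiples of $2$.

The lambda algebra $\Lambda$ has generators $\la_i$, $i\geqslant0$, with
$$\la_i\la_{2i+1+r}=\sum_{l\geqslant0}\tbinom{r-l-1}{l}\la_{i+r-l}\la_{2i+1+l},\qquad d\la_j=\sum_{l\geqslant1}\tbinom{j-l}{l}\la_{j-l}\la_{l-1}.$$
The admissible monomials $\la_{i_1}\cdots\la_{i_s}$ (those with $2i_r\geqslant i_{r+1}$) form a basis. Such a monomial has \emph{length} $s$ and \emph{stem} $\sum i_r$. Those with $i_1<j$ span a subcomplex $\Lambda(j)$, and
\begin{equation}\label{incl}
\la_i\,\Lambda(j+i+1)\subset\Lambda(j)\quad\text{for }i<j .
\end{equation}
We have $H^s(\Lambda)=\Ext^s$, and $\la_{2^a-1}$ represents $h_a$ (\textit{cf.} [Cu], [Wa]).

If $H^*(X;\Z_2)$ is the free unstable algebra on an unstable module $L$, then the unstable Adams spectral sequence of the simply connected space $X$ has $E_2^{s,t}=\Ext^s_{\mathcal U}(L,\Sigma^t\Z_2)$ ([MP], [BC]). It is natural and maps to the stable spectral sequence. For $X=S^j$ we have $E_2^s=H^s(\Lambda(j))$, and compositions correspond to products in $\Lambda$ ([BK]). For $X=V$ the module is $L=\widetilde H^*(P_k^{k+1})$. Hence the inclusion $\mathrm{in}:S^k\to V$ of the fibre fits into an exact sequence
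\begin{equation}\label{les}
E_2^{s-1,t}(S^{k+1})\to E_2^{s,t}(S^k)\xrightarrow{\mathrm{in}_*}E_2^{s,t}(V)\to E_2^{s,t}(S^{k+1}).
\end{equation}

The \emph{leading term} of an element of length two is its admissible monomial with the largest first index.

\begin{lem}\label{cycles}
The leading term of a nonzero cycle of length two is one of
\begin{itemize}
\item[(i)] $\la_j\la_{2^r-1}$, where $r\geqslant 0$ and $2^{r+1}$ divides $j+1$;
\item[(ii)] $\la_{2^b-2^a-1}\la_{2^{a+1}-1}$, where $b\geqslant a+2$;
\item[(iii)] $\la_{2^a-1}\la_{2^a-1}$.
\end{itemize}
In particular, in an odd stem $t$ its first index is at least $t-1$.
\end{lem}

\begin{proof}
By [A1] the products $h_ah_b$, $a\leqslant b\neq a+1$, form a basis of $\Ext^2$. So the cycles in stem $t$ are spanned by $d\la_{t+1}$ and, if $t+2=2^a+2^b$ with $a\leqslant b\neq a+1$, by $\la_{2^a-1}\la_{2^b-1}$.

Write $t+2=2^ro$ with $o$ odd. If $o=1$, then $d\la_{t+1}=0$. Otherwise the least $l\geqslant1$ with $\binom{t+1-l}{l}$ odd is $l=2^r$, which gives (i). The admissible form of $\la_{2^a-1}\la_{2^b-1}$ has leading term (ii) or (iii). If both cycles are nonzero, then $r=a$ and the two leading terms are different. So they cannot cancel.
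\end{proof}

If $k+1$ is not a power of $2$, then $w_k$ is detected by a secondary operation [BP] and has filtration $2$. Its class in $H^2(\Lambda(k))$ vanishes in $\Ext^2$, because $w_k$ is stably trivial and no stable differential hits the 2-line. Hence \emph{$w_k$ is detected by $d\la_k$}.

\begin{prop}\label{q48}
$WeC(2n+1,n)$ always holds. $WeC(2n+5,n)$ holds unless $n=2^i-4$, $i\geqslant5$.
\end{prop}

\begin{proof}
Let $(\alpha,j)=(\nu,3)$ or $(\sigma,7)$, respectively. By \eqref{ker}, $\ker E$ is generated by $w_k\alpha$, which has order at most $2$. We may assume $w_k\alpha\neq0$, and we must show that $\mathrm{in}_*(w_k\alpha)\neq0$ in $\pi_{2k+j-1}(V)$.

By (W2) and (W4), $k+1$ is not a power of $2$. So $w_k\alpha$ is represented in filtration $3$ by the cycle $c=d\la_k\cdot\la_j=d(\la_k\la_j)$. Suppose that $c=dv$ with $v\in\Lambda(k)$. Then $\la_k\la_j+v$ is a cycle with leading term $\la_k\la_j$. For $j=3$, Lemma \ref{cycles} gives $k\equiv7\ (8)$ or $k=2^b-3$. For $j=7$ it gives $k\equiv15\ (16)$, $k=7$ or $k=2^b-5$ with $b\geqslant4$. All these values are excluded by (W2), (W4) or our hypothesis. Thus $c\neq0$ in $E_2^3(S^k)$.

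In \eqref{les} the kernel of $\mathrm{in}_*$ comes from $H^2(\Lambda(k+1))$ in the odd stem $k+j-1$. This group is zero by Lemma \ref{cycles}, since $k+j-2\geqslant k+1$. So $\mathrm{in}_*c\neq0$ in $E_2^3(V)$.

A differential hitting $\mathrm{in}_*c$ would start in filtration $\leqslant1$ and total degree $2k+j$. There $E_2(S^k)$ and $E_2(S^{k+1})$ vanish, because $\la_{k+j}\notin\Lambda(k)$ and $\la_{k+j-1}\notin\Lambda(k+1)$. By \eqref{les} so does $E_2(V)$. Hence $\mathrm{in}_*c$ detects $\mathrm{in}_*(w_k\alpha)\neq 0$.
\end{proof}

Now let $q=7$. By [KR], Table 1.18, the Wecken condition fails if and only if $w_k\nu^2$ is nonzero and divisible by $2$. By (W3), $w_k\nu^2\neq0$ means that $k\equiv1,3\ (8)$ and $k\neq2^i-5$.

For $k=9$ the element $w_9\nu^2$ has order two in $\pi_{23}(S^9)\cong\Z_{16}\oplus\Z_4$ ([T], ch.~X). So it is divisible by $2$, and $WeC(24,10)$ fails. For the rest of this section assume
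\begin{equation}\label{ass}
k\geqslant17,\qquad k\equiv1,3\ (8),\qquad k+5\text{ is not a power of }2 .
\end{equation}
We use the structure of $\Ext^3$ and $\Ext^4$ ([Wa], [Li]). The group $\Ext^3$ is spanned by the products $h_ah_bh_c$ and by the classes $c_i$ in stem $11\cdot2^i-3$, which are represented by $\la_{3\cdot2^i-1}\la_{2^{i+2}-1}^2$. Moreover $h_0^2h_ah_b\neq0$ if $2\leqslant a\leqslant b$, $b\geqslant4$ and $b\neq a+1$.

\begin{lem}\label{233}
Assume \eqref{ass}. No cycle of $\Lambda$ is congruent to $\la_k\la_3\la_3$ modulo the subcomplex $B=\Lambda(k)+\Lambda\la_0$.
\end{lem}

\begin{proof}
We first check that every cycle of length $3$ and stem $k+6$ lies in $B+d\Lambda$. If $c_i$ lies in this stem, then $i\geqslant1$ and $3\cdot2^i\leqslant11\cdot2^i-9=k$. So its representative is in $\Lambda(k)$. A product with a factor $h_0$ has a representative in $\Lambda\la_0$.

Consider $h_ah_bh_c$ with $1\leqslant a\leqslant b\leqslant c$ and $k=2^a+2^b+2^c-9$. By \eqref{ass} we have $2^c\geqslant16$ and $(a,b)\neq(1,1)$. Hence $2^a+2^b\leqslant k$ and $2^c\leqslant k+2^a+2^b$. Two applications of \eqref{incl} give $\la_{2^a-1}\la_{2^b-1}\la_{2^c-1}\in\Lambda(k)$.

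It remains to show that $\la_k\la_3\la_3\notin B+d\Lambda$. The subcomplex $B$ is spanned by the admissible monomials with first index $<k$ or last index $0$. Write $e_j=\la_{k+j}$ and $(ab)=\la_a\la_b$. Modulo $B$, the elements of length $2$ and stem $k+7$ are spanned by the $e_j\la_{7-j}$, $0\leqslant j\leqslant6$. The defining formulas give $d(e_0\la_7)\equiv d(e_4\la_3)\equiv0$ and the following values of $d$ modulo $B$:
$$\small\begin{array}{c|l|l}
&k\equiv1\ (8)&k\equiv3\ (8)\\\hline
e_1\la_6&e_0(51)+e_0(42)+e_0(33)+e_1(32)&e_0(51)+e_0(42)+e_0(33)+e_1(32)\\
e_2\la_5&e_2(31)&e_0(33)+e_2(31)\\
e_3\la_4&e_1(23)+e_2(31)+e_2(22)+e_3(21)&e_0(24)+e_2(31)+e_2(22)+e_3(21)\\
e_5\la_2&e_2(22)+e_4(11)&e_1(32)+e_3(12)+e_4(11)\\
e_6\la_1&0&e_2(31)+e_4(11)
\end{array}$$
For $k\equiv1\ (8)$ let $\varphi$ be the sum of the coefficients of $e_0(33)$ and $e_0(51)$. For $k\equiv3\ (8)$ let $\varphi$ be the sum of the coefficients of
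$$e_0(33),\quad e_0(51),\quad e_2(31),\quad e_3(21),\quad e_3(12),\quad e_4(11).$$
Then $\varphi$ vanishes on $B+d\Lambda$, while $\varphi(\la_k\la_3\la_3)=1$.
\end{proof}

\begin{prop}\label{q7}
Assume \eqref{ass}. Then $w_k\nu^2$ is not divisible by $2$. Consequently $WeC(2n+4,n)$ fails only for $n=10$.
\end{prop}

\begin{proof}
In the even stem $k+5$, the groups $\Ext^2$ and $\Ext^3$ are zero or are generated by $h_ah_b$ and $h_0h_ah_b$, where $2^a+2^b=k+7$, $a\leqslant b$ and $b\neq a+1$. By \eqref{ass}, $a\geqslant2$ and $b\geqslant4$. So multiplication by $h_0$ is injective on both groups. Put $c=d(\la_k\la_3\la_3)\in\Lambda(k)$. This cycle represents $w_k\nu^2$ in filtration $4$.

\emph{(1) If $z\in\Lambda(k)$ is a cycle of length $3$ and stem $k+5$, then $c+z\la_0\notin d\Lambda(k)$.}

Suppose $c+z\la_0=dv$ with $v\in\Lambda(k)$. Then $h_0[z]=0$ in $\Ext^4$, so $z=dy$ for some $y\in\Lambda$. Now $\la_k\la_3\la_3+v+y\la_0$ is a cycle, contradicting Lemma \ref{233}.

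\emph{(2) If $z\in\Lambda(k)$ is a nonzero cycle of length $2$ and stem $k+5$, then $z\la_0\notin d\Lambda(k)$.}

Suppose $z\la_0=dv$ with $v\in\Lambda(k)$. Then $[z]=0$ in $\Ext^2$, so $z=d\la_{k+6}$. For $k\equiv3\ (8)$ this has leading term $\la_{k+4}\la_1\notin\Lambda(k)$. Hence $k\equiv1\ (8)$. Since $z\neq0$, the number $k+7$ is not a power of $2$, and $\Ext^2$ vanishes in stem $k+6$. So the cycle $\la_{k+6}\la_0+v$ equals $d\la_{k+7}$. But $d\la_{k+7}$ contains the term $\la_{k+5}\la_1$, a contradiction.

By Lemma \ref{cycles}, $E_2^s(S^k)$ vanishes in stem $k+6$ for $s\leqslant2$. So no differential hits filtration $3$ or $4$ in stem $k+5$. Now suppose $w_k\nu^2=2u$. The filtration of $u$ is at least $2$, since $\la_{k+5}\notin\Lambda(k)$. If it equals $2$, then $2u$ has filtration $3$ by (2), whereas $w_k\nu^2$ has filtration at least $4$. Otherwise let $z$ (possibly zero) represent $u$ in filtration $3$. Then $z\la_0$ and $c$ have the same class in $E_2^4(S^k)$, contradicting (1).
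\end{proof}

\section{An analogue of the Kervaire invariant}

In this section we prove Theorem \ref{q8}. Let $n=2^i-4$ and $k=2^i-5$, $i\geqslant5$.

\begin{lem}\label{kap}
The invariant $\kappa$ of Definition \ref{kappa} is a well-defined, surjective homomorphism.
\end{lem}

\begin{proof}
For $s\leqslant2$, the only nonzero element of $\Ext^s$ in the stems $2^i+1$ and $2^i+2$ is $h_2h_i$. Hence all of $\pi_{2^i+2}(M)$ has filtration $\geqslant2$. Its quotient by filtration $3$ has order at most two, and $\kappa(x)$ is the image of $\bar x$ in this quotient. Two choices of $\bar x$ differ by an element coming from $\pi^s_{2^i+2}$. This group has filtration $\geqslant3$, because $h_2h_i$ does not survive for $i\geqslant5$ (\textit{cf.} the list of survivors on the 2-line in [LWX], \S1). So $\kappa$ is a well-defined homomorphism.

For surjectivity we use Bruner's construction [Br]. Let $N=2^{i-1}$ and let $\eta_{i-1}\in\pi_N^s$ be Mahowald's element [M2], detected by $a=h_1h_{i-1}$. Let $S^0=Y_0\leftarrow Y_1\leftarrow\cdots$ be an Adams resolution. By [BMMS], IV.5, the extended square of $\eta_{i-1}$ lifts to compatible maps
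$$\Sigma^NP_N^{N+j}\to Y_{4-j},\qquad j=0,1,2,$$
and the induced map $S^{2N+j}\to Y_{4-j}/Y_{5-j}$ represents $a\cup_ja$. For $j=2$ this class is $Sq^0(a)=h_2h_i$.

Since $4$ divides $N$, we have $\Sigma^NP_N^{N+2}\simeq S^{2N}\vee W$, where $W=S^{2^i+1}\cup_2e^{2^i+2}$. The restriction $g:W\to S^0$ has filtration $\geqslant2$, and its class in filtration $2$ is the pullback of $h_2h_i$ from the top cell of $W$. This pullback is nonzero, because $h_2h_i$ is not a multiple of $h_0$. No differential can hit it. So the Spanier--Whitehead dual of $g$ is an element of $\pi_{2^i+2}(M)$ of filtration exactly $2$. Its projection $x$ satisfies $2x=0$ and $\kappa(x)=1$.
\end{proof}

\begin{lem}\label{desusp}
The map $E^\infty:\pi_{2k+7}(S^{k+1})\to\pi^s_{k+6}$ is onto. The kernel of $E^\infty$ on $\pi_{2k+6}(S^k)$ is $\ker E=\{0,w_k\sigma\}$.
\end{lem}

\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequences for $\pi^s_*(P_k)$ and $\pi^s_*(P_{k+1})$. Write $\gamma[j]$ for $\gamma$ on the $j$-cell. The differential $d_1$ is multiplication by $2$ on the even cells. Since $k\equiv3\ (4)$, the cells $k+5$ and $k+6$ are attached by $\eta$ to the cells $k+3$ and $k+4$. This gives the nonzero $d_2$-differentials
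\begin{align*}
\iota[k+6]&\mapsto\eta[k+4],&\eta[k+5]&\mapsto\eta^2[k+3],\\
\eta[k+6]&\mapsto\eta^2[k+4],&\eta^2[k+5]&\mapsto\eta^3[k+3].
\end{align*}
As $\pi_4^s=\pi_5^s=0$, the $E^2$-term for $\pi^s_{k+6}(P_{k+1})$ is generated by $\iota[k+6]$, $\eta[k+5]$, $\eta^2[k+4]$ and $\eta^3[k+3]$. So this group vanishes, and the first claim follows from \eqref{james}.

Likewise $\iota[k+7]$, $\eta[k+6]$ and $\eta^2[k+5]$ do not survive. Hence every element of $\pi^s_{k+7}(P_k)$ comes from $P_k^{k+4}$, and $\ker E^\infty=\ker E^5$ by \eqref{james}. In stem $k+6$, the suspension from $S^{k+j}$ to $S^{k+j+1}$ has kernel $w_{k+j}\pi^s_{7-j}$. This is zero for $j=1$ by (W3), for $j=2,3$ trivially, and for $j=4$ by (W2). Thus $\ker E^5=\ker E$.
\end{proof}

\begin{lem}\label{lift}
If $g\in\pi_{2k+7}(S^n)$ and $\partial g=0$, then $2E^\infty g=0$ and $\kappa(E^\infty g)=0$.
\end{lem}

\begin{proof}
Lift $g$ to $\hat g\in\pi_{2k+7}(V)$. By the proof of Lemma \ref{cycles}, a nonzero cycle of length two in stem $k+7=2^i+2$ has leading term $\la_{k+4}\la_3$ or $\la_k\la_7$. So it does not lie in $\Lambda(k)$. A nonzero cycle of length two in the odd stem $k+6$ does not lie in $\Lambda(k+1)$. Shorter monomials of these stems do not lie in these subcomplexes either. By \eqref{les}, $E_2^s(V)=0$ in total degree $2k+7$ for $s\leqslant2$. Hence $\hat g$ has filtration $\geqslant3$, unstably and therefore also stably.

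The projection $p:V\to S^n$ is homotopic to its composite with the antipodal map: move along the great circle determined by the tangent vector. As $n$ is even, $2p=0$ stably. So $p$ factors stably through the pinch map $\Sigma^kM\to S^n$. The image of $\hat g$ in $\pi_*(\Sigma^kM)$ projects to $E^\infty g$ and has filtration $\geqslant3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{q8}]
By \eqref{bd} and Lemma \ref{desusp}, $E\partial g=0$ if and only if $2E^\infty g=0$. In view of \eqref{dict} this is the first claim. Let $K\subset\pi_{2n+5}(S^n)$ be the subgroup of all such $g$. We have two homomorphisms
$$\partial:K\to\ker E\cong\Z_2,\qquad\kappa E^\infty:K\to\Z_2.$$
The second is onto by Lemmas \ref{kap} and \ref{desusp}. It vanishes on the kernel of the first by Lemma \ref{lift}. Hence the two homomorphisms coincide, and the remaining claims follow from \eqref{dict}.
\end{proof}

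\section{Criteria involving Hopf invariants}

The Snaith maps $\Omega^j_0S^j\to Q(\mathbb{RP}^{j-1})$ are compatible with suspensions and with Hopf invariants ([Ku]; \textit{cf.} [R], \S1.5). For odd $k$, collapsing $\mathbb{RP}^{k-3}$ therefore gives homomorphisms
$$\bar H:\pi_{k+l}(S^k)\to\pi_l^s(P_{k-2}^{k-1}),\qquad P_{k-2}^{k-1}=S^{k-2}\cup_2e^{k-1},$$
with two properties. The projection of $\bar H(u)$ to the top cell is $\pm E^\infty H(u)$. On suspensions, $\bar H(Ey)=b_*E^\infty H(y)$, where $b$ is the inclusion of the bottom cell.

The kernel of $b_*$ is $2\pi_*^s$. Twice the identity of the Moore spectrum is the composite of the pinch map, $\eta$ and $b$. Hence
\begin{equation}\label{twice}
2\bar H(u)=b_*(\eta\,E^\infty H(u)).
\end{equation}
We also use two consequences of the solution of the vector field problem ([A2], [J]). The element $w_k$ is not a double suspension for $k\equiv1\ (4)$, $k\geqslant 5$, and $w_{63}$ is not a 12-fold suspension.

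\begin{lem}\label{Hbar}
Let $k\equiv1\ (4)$ and $\gamma\in\pi_*(S^{2k-2})$. Then $\bar H(w_k\circ E\gamma)=b_*(\eta\,E^\infty\gamma)$.
\end{lem}

\begin{proof}
We have $w_k=E\tau$ for some $\tau\in\pi_{2k-2}(S^{k-1})$. Since $\tau$ is not a suspension, $H(\tau)=\eta$. The composition formula for Hopf invariants ([BS], 3.16) gives, stably and up to signs,
$$H(\tau\circ\gamma)=H(\tau)\circ\gamma+(\tau\wedge\tau)\circ H(\gamma).$$
The last term vanishes because $\tau$ is stably trivial. Finally $w_k\circ E\gamma=E(\tau\circ\gamma)$.
\end{proof}

\begin{prop}\label{crit}
Let $n\equiv2\ (4)$, $n\geqslant6$. Suppose that $\beta\in\pi_{2n-3+j}(S^{2n-3})$ and that $\eta^2E^\infty\beta$ is not divisible by $2$. Then $g=w_n\circ E^2\beta$ satisfies $\partial g\neq0$ and $E\partial g=0$. Hence $WeC(2n-1+j,n)$ fails.
\end{prop}

\begin{proof}
By \eqref{bd}, $\partial g=w_k\circ E(\eta_{2k-2}\circ\beta)\in\ker E$. By Lemma \ref{Hbar}, $\bar H(\partial g)=b_*(\eta^2E^\infty\beta)\neq0$.
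\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
We use the homotopy groups of the $K(1)$-local sphere at $2$ ([Bo]; compare [A3]). In stem $8t-1$ the group is cyclic, the $e$-invariant identifies it with the image of $J$, and its order is $16$ for odd $t$. In stem $8t+1$ the group is $\Z_2\oplus\Z_2$, and $\eta^2$ times a generator in stem $8t-1$ is nonzero. So $\eta^2x$ is not divisible by $2$ whenever $x\in\pi^s_{8t-1}$ has the $e$-invariant of a generator of the image of $J$. By Proposition \ref{crit} it suffices to desuspend such an $x$ to $S^{2n-3}$. For $4t\leqslant n-2$ this is Freudenthal's theorem.

Let $t$ be odd and put $Y=S^{16}\cup_{16}e^{17}$, with inclusion $\mathrm{inc}$ of the bottom cell and pinch map $\mathrm{pr}$. By [A3], \S12, there is a stable map $A:\Sigma^8Y\to Y$ which induces an isomorphism in $K$-theory. The class $x_t=\mathrm{pr}\circ A^t\circ\mathrm{inc}\in\pi^s_{8t-1}$ has $e$-invariant of order $16$, and $x_1$ is an odd multiple of $\sigma$. Since $Y$ is 15-connected and $\dim\Sigma^8Y=25$, the map $A$ is realized by a map of spaces.

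The element $\sigma_9$ has order $16$, and $\pi_{17}(S^9)\to\pi_8^s$ is onto. Hence the stable map $\mathrm{pr}\circ A$ desuspends to a map $\bar\sigma:Y\to S^9$. Then $\bar\sigma\circ A^{t-1}\circ\mathrm{inc}$ is a desuspension of $x_t$ to $S^9$, and $9\leqslant2n-3$.
\end{proof}

The next lemma covers the case $k=53$ omitted in Proposition \ref{GM}(b). The link between Kervaire elements and such Whitehead products is due to Barratt, Jones and Mahowald [BJM].

\begin{lem}\label{53}
$w_{53}\,\eta\pi_8^s=0$.
\end{lem}

\begin{proof}
By (W3), $w_{53}\nu^3=0$. So it suffices to find $\gamma\in\eta\pi_8^s$, $\gamma\neq0,\nu^3$, with $w_{53}\gamma=0$. The 62-stem contains a Kervaire invariant one element of order two, so $w_{63}=2u$ for some $u\in\pi_{125}(S^{63})$ (\textit{cf.} [KR], \S4).

Let $54\leqslant j\leqslant62$. The Hopf invariant of an element of $\pi_{j+63}(S^{j+1})$ lies in $\pi^s_{62-j}$ and is annihilated by $w_j$. By Section 2 it vanishes unless $j=55$ or $59$, and in these two cases it has the form $2\gamma$. There we can remove it by subtracting $\pm w_{j+1}\gamma$, which does not change the suspension. Hence $u=E^9x$ for some $x\in\pi_{116}(S^{54})$.

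Since $w_{53}H(x)=0$, Lemma \ref{Hbar} shows that $H(x)\in\eta\pi_8^s$. Suppose $H(x)=\epsilon\nu^3$ with $\epsilon\in\{0,1\}$. By (W3) there is $y\in\pi_{113}(S^{54})$ with $H(y)=\nu^2$. Then $x=Ex'+\epsilon\,y\circ\nu$ for some $x'\in\pi_{115}(S^{53})$.

As $H(2y)=0$, we have $2y=Ey'$. The invariant $H(y')\in\pi_7^s$ is annihilated by $w_{52}$, so it vanishes by (W4). Thus $y'=Ey''$. Next $H(y''\circ\nu)\in\pi^s_8\cdot\nu=0$. So $2(y\circ\nu)$ is a triple suspension.

As $2\pi_{10}^s=0$, we have $2x'=Ex''$. By \eqref{twice},
$$b_*H(x'')=2\bar H(x')=b_*(\eta H(x'))=0,$$
because $\eta^2\mu=4\zeta$. So $H(x'')$ is divisible by $2$, and $x''$ is a suspension modulo $w_{52}\pi^s_{11}$. Thus $2Ex'$ is a triple suspension as well.

It follows that $w_{63}=E^9(2x)$ is a 12-fold suspension, which is false. Hence $\gamma=H(x)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
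The cases $q\leqslant8$ follow from [KR], Propositions \ref{q48} and \ref{q7}, and Theorem \ref{q8}. If $n\equiv0\ (4)$ and $q=9,10,11$, then $\ker E=0$ by Proposition \ref{GM}(a). If $n\equiv2\ (4)$ and $q=9$, apply Theorem \ref{periodic} with $t=1$. The following cases remain.

\smallskip
\emph{$q=10$, $n\equiv2\ (4)$.} We claim that
$$\im\partial\cap\ker E=w_k\eta\pi_8^s .$$
The inclusion $\supset$ follows from \eqref{bd}. For the converse we apply Lemma \ref{Hbar}. This is possible because, for $j=8,9$, every element of $\pi^s_j$ desuspends to $S^8$, and every element of $\pi_{2k+8}(S^{2k-1})$ is a suspension (for $k=5$ see [T], ch.~VII).

Since $\eta$ maps $\pi_8^s$ injectively and $2\pi_9^s=0$, the lemma shows that $w_k\gamma\neq0$ for all nonzero $\gamma\in\pi_8^s$. By the EHP-sequence, $E$ is onto. For $u\in\pi_{2k+8}(S^k)$, the formulas \eqref{bd} and \eqref{twice} and Lemma \ref{Hbar} give
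$$\bar H(\partial Eu)=b_*(\eta E^\infty H(u))+b_*(\eta E^\infty h_0(u))=0 .$$
So $\bar H$ vanishes on $\im\partial$. But if $\gamma\in\pi_9^s$ is not in $\eta\pi_8^s$, then $\bar H(w_k\gamma)=b_*(\eta\mu)\neq0$. This proves the claim. The entry in the table now follows from Proposition \ref{GM}(b) and Lemma \ref{53}.

\smallskip
\emph{$q=11$, $n\equiv2\ (4)$, $n\geqslant10$.} The element $\partial(w_n\mu)=w_k\eta\mu$ lies in $\ker E$ and is nonzero by Proposition \ref{GM}(c).

\smallskip
\emph{$q=12$, $n\geqslant10$.} Here $\ker E$ is generated by $w_k\zeta$. By a theorem of Lam and Randall (\textit{cf.} [KR], proof of 1.15), $w_{115}\zeta=0$ if and only if the 126-stem contains an element of Kervaire invariant one. So $w_{115}\zeta=0$ by [LWX]. By Proposition \ref{GM}(d), $\ker E\neq0$ precisely when $k\equiv115\ (128)$ and $k\geqslant243$.

For these $k$ we adapt the argument given for $k=115$ in [KR], \S4. By the result of Nomura quoted there, $\zeta$ on the bottom cell is divisible by $8$ in $\pi_{126}(V_{128,13})\cong\pi^s_{126}(P_{115}^{127})$. Stunted projective spaces with 13 cells have James period $128$. So the same divisibility holds in $\pi^s_{k+11}(P_k^{k+12})$. By \eqref{james}, $w_k\zeta=8y$ for some $y$. Since $2w_k=0$, \eqref{bd} gives $\partial E(4y)=8y=w_k\zeta\neq0$.

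\smallskip
\emph{$q=13,14$, $n\geqslant10$.} Here $\ker E=0$ by \eqref{ker}.

\smallskip
\emph{$n=6$, $11\leqslant q\leqslant14$.} We use [T], chs.~V, VII, X and XII.

For $q=11$ the group $\pi_{20}(S^6)$ is generated by $\sigma''\sigma_{13}$, of order $4$, and $\bar\nu_6\nu_{14}^2$. The groups $\pi_{12}(S^5)$ and $\pi_{13}(S^5)$ have order two, with generators $\sigma'''$ and $\varepsilon_5$, and $\varepsilon_5\nu_{13}=0$. By \eqref{bd}, $\im\partial\subset\{0,\sigma'''\sigma_{12}\}$. As $E(\sigma'''\sigma_{12})=2\sigma''\sigma_{13}\neq0$, the Wecken condition holds.

For $q=12$ and $q=13$, $E$ is injective on $\pi_{20}(S^5)=\{\rho^{IV},\bar\varepsilon_5\}$ and on $\pi_{21}(S^5)=\{\mu_5\sigma_{14},\eta_5\bar\varepsilon_6\}$.

For $q=14$ let $u\in\pi_{22}(S^5)$ be the composite of $\nu_5$ with Toda's element $\kappa_8$. It is a suspension and has order $4$, while $Eu$ has order $2$. So $\partial Eu=2u$ is a nonzero element of $\ker E$.
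\end{proof}

\end{document}
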